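\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{mthm}{Main Theorem}
\newtheorem{ithm}[mthm]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Sharp and nearly sharp degree bounds for $G$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $G$-model assigns a toric variety to every tree. Micha\l ek showed that the corresponding projective schemes are defined in a degree that does not depend on the tree. We determine how large this degree can be, up to a logarithm in the exponent. If the model has $r$ parameters per edge, then on every tree the whole ideal is generated in degree $2^{O(r\log r)}$, whatever the group and the number of states. Degree $2^{\Omega(r)}$ can be necessary, even set-theoretically. On claw trees the degree stops growing after polynomially many leaves. We also find the exact degree for all models given by a chain of subgroups. In particular, on trees of arbitrary valence it is four for the 2-Kimura model and three for the Jukes--Cantor model with at least three states.
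\end{abstract}
\maketitle

\section{Introduction}

We study the equations of toric varieties that come from Markov processes on trees. When the transition matrices are invariant under an abelian group $H$ acting regularly on the states, the Fourier transform turns the parametrization of the leaf distribution into a monomial map. It has one parameter for each edge and each element of $H$. Additional symmetries identify some of these parameters. The polynomials vanishing on the image are the \emph{phylogenetic invariants}, and we ask in which degree they are generated.

Here is the class of models that we treat. A \emph{model} is a partition $\OO$ of a finite abelian group $H$ into $r\geq 2$ \emph{classes} with three properties: $\{0\}$ is a class, the negative of a class is a class, and the sumset of two classes is a union of classes. There are then $r$ parameters per edge. Such partitions are friendly labelings in the sense of \cite{SS}. The main examples are the \emph{$G$-models} of \cite{M11,M13}, where $H$ is a normal subgroup of a finite group $G$ and the classes are the orbits of conjugation. For $G=H$ one obtains the abelian group-based models. For a tree $T$, let $\phi(\OO,T)$ be the least $d\geq 2$ such that the ideal of invariants is generated in degree at most $d$. We write $\phi(\OO,n)$ when $T$ is the claw tree $K_{1,n}$.

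The closest earlier results are the following.
\begin{enumerate}
\item Sturmfels and Sullivant \cite{SS} reduced the problem to claw trees and solved it for $\Z_2$. For \emph{binary} trees they found degree three for the Jukes--Cantor DNA model and degree four for both Kimura models.
\item Micha\l ek \cite{M13} proved two theorems on the \emph{projective scheme}, valid for all trees. It is defined in degree four for the 3-Kimura model, and in bounded degree for each $G$-model. Draisma and Eggermont \cite{DE} proved a set-theoretic finiteness theorem for abelian equivariant models.
\item For abelian group-based models, both theorems of \cite{M13} were later extended to \emph{ideals}. Finiteness is due to Micha\l ek \cite{M17} for $\Z_p$ and to Micha\l ek and Ventura \cite{MV17} in general. The 3-Kimura model was settled in \cite{MV19}.
\end{enumerate}

Our first result gives the exact degree for an infinite family. A chain of subgroups $0=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_h=H$ defines a \emph{nested model}, whose nonzero classes are the sets $H_j\setminus H_{j-1}$. The case $h=1$ is the Jukes--Cantor (or Neyman) model. The chain $0\subset\Z_2\subset\Z_2\times\Z_2$ gives the 2-Kimura model.

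\begin{mthm}\label{nested}
Let $\OO$ be a nested model with $|H|>2$, and let $T$ be any tree with a vertex of degree at least three. If $|H_j/H_{j-1}|=2$ for some $j<h$, then $\phi(\OO,T)=4$. Otherwise $\phi(\OO,T)=3$.
\end{mthm}

Our second and principal result concerns all models.

\begin{mthm}\label{general}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every model $\OO$ with $r$ classes and every tree $T$ of maximal degree $n\geq3$,
\[\phi(\OO,T)\leq \min(n,r)^{Cr}.\]
\item For every sufficiently large $r$ there is a $G$-model with at most $r$ classes such that, on any tree with a vertex of degree at least three, the invariants of degree less than $2^{cr}$ do not define the variety, even as a set.
\end{enumerate}
\end{mthm}

This goes beyond the finiteness theorems of \cite{M13,MV17} in three ways.
\begin{enumerate}
\item It bounds the generators of the ideal, and does so for all $G$-models.
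\item The bound involves only the number of parameters. For example, $\Z_2^m$ with permutations of the coordinates has $2^m$ states, but $r=m+1$.
\item The bound is nearly optimal, whereas those papers rely on nested inductions and give no rate of growth. For any fixed maximal degree the worst case is $2^{\Theta(r)}$. Over all trees it is $2^{r^{1+o(1)}}$.
\end{enumerate}
For trees of unbounded degree a factor $\log r$ remains between the two exponents. We have not been able to remove it.

It was conjectured in \cite{M13} that, for abelian group-based models, the degree is the same for all claw trees. One step of our proof shows that this is true, for every model, from a polynomial threshold on.

\begin{ithm}\label{stable}
For a model $\OO$ with $r$ classes, $\phi(\OO,n)$ is constant for $n\geq 1152\,r^{10}$.
\end{ithm}

Section \ref{constructions} translates the problem into combinatorics, and Section \ref{idea} outlines the method. Section \ref{lemmas} collects the combinatorial tools. We prove Theorem \ref{stable} in Section \ref{leaves}, Main Theorem \ref{general} in Section \ref{degree}, and Main Theorem \ref{nested} in Section \ref{proofnested}. Section \ref{open} contains two questions.

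\section{Notation}

We put $[n]=\{1,\dots,n\}$ and denote the class $\{0\}$ by $0$. Sums of classes are sumsets. In particular $ta=a+\dots+a$ with $t$ summands, and an empty sum is $\{0\}$. A \emph{word} on $S\subset[n]$ is a function $S\to\OO$. We fix an order on $\OO$ and compare words on the same set lexicographically. The norm $\|\cdot\|$ is the $\ell_1$ norm.

\section{Constructions}\label{constructions}

Fix a model $\OO$ and a tree $T$ with oriented edges.

\begin{df}[Flow, lift]
A \emph{flow} $u$ assigns a class $u_e$ to each edge $e$, in such a way that there are elements $\tilde u_e\in u_e$ whose signed sum around every inner vertex is zero. We call $\tilde u$ a \emph{lift} of $u$.
\end{df}

A signed sum of classes is a union of classes. Hence at each vertex the representative on one edge may be prescribed, and the flow condition can be checked at each inner vertex separately. Reversing an edge only replaces its class by the negative. So a flow on $K_{1,n}$ is a word $u$ on $[n]$ with $0\in u_1+\dots+u_n$. This condition depends only on the multiset of entries of $u$.

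\begin{df}[Cone, ideal]
Let $b_{e,a}$ be the basis of a lattice, indexed by edges $e$ and classes $a$. Put $p(u)=\sum_e b_{e,u_e}$, also when $u$ is defined on only some of the edges. Let $\CC$ be the cone spanned by the vectors $p(u)$ of all flows. The toric ideal of these vectors, with one variable for each flow, is denoted by $I(T,\OO)$.
\end{df}

Up to linear invariants, $I(T,\OO)$ is the ideal of the model \cite{SS,M11}. For a $G$-model the vectors $p(u)$ are the vertices of the polytope $P_{sub}$ of \cite{M13}.

We identify a face of $\CC$ with the set $F$ of flows lying on it. If $u,v\in F$ and $p(u)+p(v)=p(u')+p(v')$ for flows $u',v'$, then $u',v'\in F$. Setting the variables outside $F$ to zero maps $I(T,\OO)$ onto the toric ideal of $F$.

\begin{df}[Tables, moves]
A \emph{table} is a matrix whose rows are flows, considered up to the order of the rows. Two tables are \emph{compatible} if corresponding columns are equal as multisets. A \emph{move of degree $k$} replaces $k$ rows by $k$ compatible rows. To \emph{swap} two rows on a set of columns is to exchange their entries there. A swap is a quadratic move if both new rows are flows.
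\end{df}

Pairs of compatible tables are the binomials of $I(T,\OO)$. This ideal is generated in degree at most $d$ exactly when any two compatible tables are connected by moves of degree at most $d$; see \cite[Chapters 4 and 5]{St}. We recall the reduction to claw trees from \cite{SS}.

\begin{prop}\label{claw}
The function $\phi(\OO,n)$ is nondecreasing in $n$. If $T$ has maximal degree $n\geq 3$, then $\phi(\OO,T)=\phi(\OO,n)$.
\end{prop}
\begin{proof}
Take $m$ edge-disjoint paths from one inner vertex to leaves. The flows that vanish off these paths form a face, whose toric ideal is $I(K_{1,m},\OO)$. This gives monotonicity and $\phi(\OO,T)\geq\phi(\OO,n)$.

Conversely, write $T$ as a union of two smaller trees $T_1,T_2$ sharing one inner edge $e$. A move on $T_1$ extends to $T$ if each entry at $e$ carries along the $T_2$-part of its row, and symmetrically. By induction, moves of degree at most $\phi(\OO,n)$ give two compatible tables the same $T_1$-parts and the same $T_2$-parts. It remains to exchange $T_2$-parts between rows that agree at $e$, which takes only quadratic moves.
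\end{proof}

From now on $T=K_{1,n}$ with $n\geq3$.

\section{Idea}\label{idea}

The upper bound in Main Theorem \ref{general} has two independent parts.
\begin{enumerate}
\item Quadratic moves reduce the number of columns to a polynomial in $r$.
\item For $n$ columns, moves of degree $n^{O(r)}$ suffice.
\end{enumerate}
The first part follows a known plan. Contracting columns comes from \cite{M13}. Dividing entries into frequent and rare ones, balancing them among the rows, and making two columns agree come from \cite{MV17}. We separate the rare entries by a single averaging argument in place of the nested inductions. We also need a contraction that works for classes, whose sum is not a class.

For the second part, general bounds for toric ideals are exponential in the dimension, which is about $nr$. We show that only $O(r)$ dimensions contribute to the relevant determinants. Every face has a basis that differs from the incidence matrix of a directed graph by a matrix of rank $O(r)$. To find it, we attach an intersecting family to each flow of a greedy basis, and show that almost all these families are nearly extremal. Small determinants then allow us to create a common row in two compatible tables.

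\section{Combinatorial lemmas}\label{lemmas}

\begin{lem}\label{period}
For every class $a$ there is an integer $1\leq \pi(a)\leq r$ with $0\in \pi(a)a$ such that, for all $t\geq r^2$,
\[(t+\pi(a))a=ta\qquad\text{and}\qquad ta+(a-a)=ta.\]
\end{lem}
\begin{proof}
Draw an arrow from a class $s$ to a class $s'$ if $s'\subset s+a$. The walks of length $t$ from $0$ end exactly in the classes contained in $ta$. Since $H$ is finite, there is a closed walk through $0$. A shortest one has length $\pi\leq r$.

The sets $(k\pi)a$, $k=0,1,\dots$, form an increasing chain of unions of classes, and each determines the next. So the chain is constant from $k=r$ on, which gives the first equality. Next, $|ta|\leq|(t+1)a|\leq|(t+\pi)a|=|ta|$. Hence $ta+x=(t+1)a$ for every $x\in a$, which gives the second.
\end{proof}

Put $D=2r^4$.

\begin{lem}\label{swap}
Given two flows, every set of at least $D$ columns has a nonempty subset, of size at most $r^2$, on which swapping them is a quadratic move.
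\end{lem}
\begin{proof}
In some $t=2r^2$ of the columns the flows have the same pair of entries $(a,b)$. Put $k=\pi(a)\pi(b)\leq r^2$. By Lemma \ref{period}, $ta=(t-k)a\subset(t-k)a+kb$, and likewise $tb\subset(t-k)b+ka$. So we may swap on $k$ of these columns.
\end{proof}

\begin{lem}[Balancing]\label{balance}
Let $J$ be a set of columns of a table and let $X\subset\OO$. For each row, count its entries in the columns $J$ that belong to $X$. After quadratic moves that change only the columns $J$, any two counts differ by less than $D$.
\end{lem}
\begin{proof}
If the count of $u$ exceeds that of $v$ by at least $D$, there are $D$ columns $i\in J$ with $u_i\in X$ and $v_i\notin X$. Apply Lemma \ref{swap} to them. As $r^2<D$, the sum of the squares of the counts decreases.
\end{proof}

We also need Friedgut's stability theorem \cite[Theorem 1.6]{Fr}, in the case $t=1$, $p=1/3$; see \cite{EKL} for a stronger version. Let $\mu$ be the distribution of a random subset of $[n]$ that contains each element independently with probability $1/3$. A family of sets is \emph{intersecting} if $S\cap S'\neq\emptyset$ for all its members $S,S'$.

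\begin{thm}[Friedgut]\label{friedgut}
There is an absolute constant $c_0$ with the following property. If $\eta\geq0$ and $\A$ is an intersecting family of subsets of $[n]$ with $\mu(\A)\geq(1-\eta)/3$, then some $i\in[n]$ satisfies $\mu(\{S\in\A: i\notin S\})\leq c_0\eta$.
\end{thm}

\section{Bounding the number of leaves}\label{leaves}

\begin{proof}[Proof of Theorem \ref{stable}]
Put
\[\epsilon=\frac1{12r^2},\qquad \delta=2r\epsilon=\frac1{6r},\qquad L=\frac{2D}{\epsilon^2}=576r^8,\]
and let $n\geq 2r^2L=1152r^{10}$. By Proposition \ref{claw} it suffices to connect two compatible tables $A,A'$, with $d$ rows and $n$ columns, by moves of degree at most $\phi(\OO,n-1)$.

We first select disjoint blocks of $L$ columns. The selection depends only on the column multisets, so it serves both tables and is not affected by moves. Some class $z$ is a most common entry in at least $2rL$ columns. We take all blocks from this pool.
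\begin{itemize}
\item For each class $a$ in turn, remove from the pool the $L$ columns with the most copies of $a$. They form the \emph{reservoir} $R_a$. Call $a$ \emph{frequent} if every column of $R_a$ has at least $\epsilon d$ copies of $a$, and \emph{rare} otherwise.
\item For each rare $a$ in turn, again remove the $L$ columns with the most copies of $a$. They form a block $J_a$. Let $c_a$ be the least number of copies of $a$ in a column of $J_a$.
\item Remove $L$ further columns, forming a block $J$.
\end{itemize}
The class $z$ is frequent, so there are at most $2r$ blocks. Each column of $J$ or of a block $J_a$ has fewer than $r\epsilon d$ rare entries. Each column of $J$ has at most $c_a$ copies of a rare class $a$.

\medskip
\emph{Step 1: exchanging frequent entries.} We prove the following claim.

\emph{Suppose that a swap of two rows $u,v$ outside the reservoirs changes the multiset of entries of $u$ only by replacing a frequent class $f$ with a frequent class $f'$. Then it can be carried out by quadratic moves, whose only other effect is inside the reservoirs.}

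Let $a\neq z$ be frequent and let $x,y$ be two different rows. We can produce a column of $R_a$ in which $x$ has $a$ and $y$ has $z$. Indeed, after balancing $\{a\}$ in $R_a$, the row $x$ has $a$ in more than $\epsilon L-D\geq D/\epsilon$ columns of $R_a$. Each of them has at least $\epsilon d$ copies of $z$, so some row $y'\neq x$ has $z$ in $D$ of them. If $y'\neq y$, Lemma \ref{swap} passes at least one of these copies to $y$.

If $f=f'$, the given swap is already a move. Otherwise, produce a column of $R_f$ in which $(u,v)$ have entries $(z,f)$, unless $f=z$. Also produce a column of $R_{f'}$ in which they have entries $(f',z)$, unless $f'=z$. Add these columns to the swap. It now preserves the multiset of entries of each row, so it is a move.

\medskip
\emph{Step 2: separating rare entries.} We find two columns $j,j'$, and transform both tables so that no row has rare entries in both.

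In both tables, balance the set of rare classes in $J$ and in each $J_a$. Each row then has fewer than $r\epsilon L+D\leq\delta L$ rare entries in each of these blocks. Mark exactly $c_a$ copies of $a$ in every column of $J_a$.

Choose distinct $j,j'\in J$ at random. Call a row \emph{free} if its present entries in both columns are frequent. A given row fails to be free with probability at most $2\delta$. For each table and each rare $a$ with $c_a>0$, consider the proportion of the marked copies of $a$ that lie in rows which are not free. The expected sum of these proportions is at most $4r\delta$. Fix $j,j'$ so that each of them is at most $4r\delta$.

Now work in one table. Treat the rows $u$ with $u_j$ and $u_{j'}$ both rare, in nondecreasing order of $c_{u_j}$. Each treatment will use one free row. Suppose it is the turn of $u$, and put $a=u_j$, so that $c_a\geq1$. Every row treated so far had in column $j$ a class $a'$ with $c_{a'}\leq c_a$. Hence at most $rc_a$ free rows have been used. Of the $Lc_a$ marked copies of $a$,
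\begin{itemize}
\item at most $4r\delta Lc_a$ were in rows that are not free;
\item at most $rc_a\cdot\delta L$ were in rows that have been used;
\item at most $\delta L\cdot c_a$ were in columns where $u$ has a rare entry.
\end{itemize}
Since $(5r+1)\delta<1$, there are an unused free row $v$ and a column $i\in J_a$ with $v_i=a$ and $u_i$ frequent. Swap $u$ and $v$ on $\{i,j\}$. In the multiset of entries of $u$ this replaces $u_i$ with $v_j$, so Step 1 applies. Afterwards $u$ has a frequent entry in column $j$, and $v$ still has one in column $j'$. Outside the reservoirs no other row changes. Treating all such rows, in both tables, completes the step.

\medskip
\emph{Step 3: making two columns agree.} By Step 2 and compatibility, we can order the rows so that each rare class occupies the same places of the columns $j,j'$ in $A$ and in $A'$. By Step 1 we can transpose any two frequent entries of either column. So we may assume that $A$ and $A'$ agree in both columns. Finally, balance $\{a\}$ in $R_a$ for every frequent $a$. Each row then contains each frequent class at least $r^2$ times outside the columns $j,j'$.

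\medskip
\emph{Step 4: contraction.} For each pair of classes $(a,b)$ fix a class $a*b\subset a+b$. In every row, replace the entries $(a,b)$ in the columns $j,j'$ with the single entry $a*b$.

The result is a flow. To see this, let $\Sigma$ be the sum of the other entries. One of $a,b$ is frequent, say $a$. Then $\Sigma+(a-a)=\Sigma$ by Lemma \ref{period}. The set $(a*b)-a$ is a union of classes and meets $b$, so it contains $b$. Therefore
\[0\in\Sigma+a+b\subset\Sigma+(a-a)+(a*b)=\Sigma+(a*b).\]

The contracted tables are compatible, so moves of degree at most $\phi(\OO,n-1)$ connect them. Each move permutes entries within columns. Perform these moves on $A$, letting each entry of the contracted column carry its pair $(a,b)$ along. All rows remain flows, because $a*b\subset a+b$. We reach a table that differs from $A'$ by a permutation of pairs with the same contraction. Such a permutation is a product of quadratic moves.
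\end{proof}

\section{Bounding the degree}\label{degree}

In this section $N=nr$ is the rank of the ambient lattice. Note that $N\geq6$.

\subsection{Bases of faces}

\begin{prop}\label{minors}
There is an absolute integer constant $C_1$ such that the following holds with $\Delta=n^{3C_1r}$. For every nonzero face $F$ there is a matrix $M$ such that:
\begin{enumerate}
\item the columns of $M$ are a basis of the linear span of $p(F)$;
\item each column has the form $p(u)$ or $p(u)-p(v)$, with $u,v\in F$;
\item every minor of $M$ has absolute value at most $\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: reducing a flow on a set of columns.} Let $S\subset[n]$ and let $s$ be a class. Consider the flows $v\in F$ with
\[s\subset\sum_{i\in S}v_i,\qquad -s\subset\sum_{i\notin S}v_i.\]
If there are any, let $m(S,s)$ be the smallest of their restrictions to $S$.

Fix a lift $\tilde u$ of each $u\in F$. Given $S$, let $s$ be the class of $\sum_{i\in S}\tilde u_i$. Let $u^S$ be the word obtained from $u$ by replacing $u|_S$ with $m(S,s)$. As $u$ is one of the flows just considered, $u^S\leq u$. The word $u^S$ is a flow, and it has a lift that agrees with $\tilde u$ outside $S$. Moreover $u^S\in F$. Indeed, if $v$ is a flow as above with $v|_S=m(S,s)$, then swapping $u$ and $v$ on $S$ gives two flows, one of which is $u^S$.

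\medskip
\emph{Step 2: intersecting families.} Let $B$ consist of those $u\in F$ for which $p(u)$ is not in the span of the vectors $p(v)$ with $v\in F$, $v<u$. Then $p(B)$ is a basis of the span of $p(F)$. For $u\in B$ put
\[\A_u=\{S\subset[n]: u^S\neq u\}.\]
This family is intersecting. Clearly $\emptyset\notin\A_u$. Suppose that $S,S'\in\A_u$ are disjoint, and make both replacements at once. The resulting word $u'$ is a flow, since $\tilde u$ can be changed on $S$ and on $S'$ without changing either partial sum. We have
\[p(u)+p(u')=p(u^S)+p(u^{S'}),\]
so $u'\in F$. All of $u',u^S,u^{S'}$ are smaller than $u$, which contradicts $u\in B$.

\medskip
\emph{Step 3: a random partition.} Put each element of $[n]$, independently and uniformly, into one of three parts $S_0,S_1,S_2$. At most one part belongs to $\A_u$. So the probability that none does is
\[\eta_u=1-3\mu(\A_u).\]
If none does, then $p(u)$ lies in the span of the at most $3r$ vectors $p(m(S_k,s))$. By linear independence, for any given partition this happens for at most $3r$ flows $u\in B$. Taking expectations,
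\begin{equation}\label{defect}
\sum_{u\in B}\eta_u\leq 3r.
\end{equation}

For $u\in B$, let $i=i(u)$ be given by Theorem \ref{friedgut} for $\A_u$ and $\eta_u$. If $i\in S_k$, put $S=S_{k+1}$, with indices modulo $3$. Call $u$ \emph{regular} if
\[S\notin\A_u\qquad\text{and}\qquad S\cup\{i\}\in\A_u.\]
The set $S$ has the distribution $\mu$ conditioned on $i\notin S$. Hence the first condition fails with probability at most $\frac32c_0\eta_u$. The second holds with probability
\[3\mu(\{S'\in\A_u:i\in S'\})\geq1-\eta_u-3c_0\eta_u.\]
So $u$ is irregular with probability at most $(1+5c_0)\eta_u$. By \eqref{defect}, we can fix a partition for which at most $3(1+5c_0)r$ flows of $B$ are irregular.

\medskip
\emph{Step 4: the matrix.} For an irregular $u\in B$ take the column $p(u)$. For a regular $u$, with $i$ and $S$ as above, put $v=(u^{S\cup\{i\}})^S$. Then $v\in F$ and $v<u$, and $v$ agrees with $u$ outside $S\cup\{i\}$. Take the column
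\[p(u)-p(v)=(b_{i,u_i}-b_{i,v_i})+p(m(S,s))-p(m(S,s')),\]
where $u|_S=m(S,s)$ and $v|_S=m(S,s')$. These columns arise from $p(B)$ by a unitriangular change of basis. This proves (1) and (2).

Let $C_1$ be an integer with $C_1\geq 3+3(1+5c_0)$. By construction,
\[M=M_0+\sum_{l=1}^{C_1r}x_ly_l.\]
Here each column of $M_0$ is zero or a difference of two basis vectors. The column vectors $x_l$ are the vectors $p(m(S_k,s))$ and the vectors $p(u)$ of irregular flows, padded with zeros. The $y_l$ are row vectors. We have $\|x_l\|\leq n$ and $\sum_l\|y_l\|\leq2|B|\leq 2N$.

All minors of $M_0$ lie in $\{0,\pm1\}$. For a square matrix $X$ we have $\det(X+xy)=\det X+y\operatorname{adj}(X)x$. So adding $x_ly_l$ multiplies the largest absolute value of a minor, the empty minor $1$ included, by at most $1+\|x_l\|\|y_l\|$. By the inequality of arithmetic and geometric means, the minors of $M$ are bounded by
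\[\prod_{l=1}^{C_1r}(1+n\|y_l\|)\leq\Bigl(1+\frac{2nN}{C_1r}\Bigr)^{C_1r}\leq(1+2n^2)^{C_1r}\leq\Delta.\qedhere\]
\end{proof}

\subsection{The upper bound}

Let $F$ be a facet of $\CC$, with matrix $M$, and let $u\notin F$ be a flow. Take a nonzero maximal minor of $(M\,|\,p(u))$ and regard it as a function of the last column. With the right sign, this is an integral linear form $w$ that defines the facet and satisfies
\begin{equation}\label{facet}
0\leq w(p(v))\leq n\Delta\qquad\text{for every flow }v.
\end{equation}
We call these forms the \emph{facet forms}. Put $K=3N^4\Delta^3$.

\begin{lem}\label{extract}
Let $q$ be a sum of vectors of flows, let $F$ be the smallest face containing $q$, and let $u\in F$. For some integer $1\leq\lambda\leq K$, the vector $\lambda q-p(u)$ is a sum of vectors of flows.
\end{lem}
\begin{proof}
Let $M$ be the matrix of $F$. Its columns are written with at most $2N$ vectors $p(v)$, $v\in F$, counted with repetitions. Let $q'$ be their sum. Put
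\[K_1=(2N+1)n\Delta,\qquad K_2=nN\Delta,\qquad x=K_1q-q'-p(u).\]
A facet form $w$ with $w(q)=0$ vanishes on $F$, and hence at $x$. For any other facet form $w(q)\geq1$, so $w(x)\geq0$ by \eqref{facet}. Thus $x$ lies in the cone spanned by $p(F)$.

By Carath\'eodory's theorem, $K_2x=\sum_j\alpha_jp(v_j)$ with at most $N$ flows $v_j\in F$ and real $\alpha_j\geq0$. The vector $x'=K_2x-\sum_j\lfloor\alpha_j\rfloor p(v_j)$ is integral, lies in the span of $p(F)$, and satisfies $\|x'\|\leq nN$. By Cramer's rule, $\kappa x'=M\beta$ for an integer $1\leq\kappa\leq\Delta$ and an integral vector $\beta$ whose entries have absolute value at most $K_2$. Therefore
\[\kappa K_1K_2\,q=\kappa K_2\,p(u)+(\kappa K_2\,q'+M\beta)+\kappa\sum_j\lfloor\alpha_j\rfloor p(v_j).\]
By the choice of $q'$, the middle term is a nonnegative integral combination of vectors of flows. Take $\lambda=\kappa K_1K_2\leq K$.
\end{proof}

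\begin{proof}[Proof of Main Theorem \ref{general}(1)]
Let $A,A'$ be compatible tables with $d>N^4Kn\Delta$ rows. We connect them by moves of degree less than $d$.

First we reduce the number of distinct rows, by the pigeonhole argument of Eisenbrand and Shmonin \cite{ES}. Suppose a table has at least $N^2$ distinct rows, and choose $N^2$ of them. Since $2^{N^2}>(N^2+1)^N$, two subsets of the chosen rows have the same sum of vectors. Deleting their common part gives two disjoint, nonempty, compatible sets of rows. Replace the first with the second as often as possible. These moves have degree at most $N^2$, and together they decrease the number of distinct rows. So we may assume that both tables have at most $N^2$ distinct rows.

Some row $u$ occurs at least $d/N^2$ times in $A$. Let $q$ be the sum of $p(v)$ over the distinct rows $v$ that occur at least $K$ times in $A'$. Let $w$ be a facet form with $w(q)=0$. Summing $w$ over the rows of $A$ and of $A'$ gives the same number, so by \eqref{facet}
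\[\frac d{N^2}\,w(p(u))\leq N^2Kn\Delta.\]
As $w(p(u))$ is a nonnegative integer, it is zero. Hence $u$ lies on the smallest face containing $q$.

By Lemma \ref{extract}, a move of degree at most $KN^2<d$ creates the row $u$ in $A'$. The two tables now have a common row, so they differ by a move of degree $d-1$. Induction on $d$ gives
\[\phi(\OO,n)\leq N^4Kn\Delta\leq3(nr)^9n^{12C_1r}\leq n^{C_2r}\]
for an absolute constant $C_2$. By Theorem \ref{stable} and monotonicity, we also have
\[\phi(\OO,n)\leq(1152r^{10})^{C_2r}\leq r^{21C_2r}.\]
Proposition \ref{claw} completes the proof.
\end{proof}

\subsection{The lower bound}

We construct a face with a single relation, whose coefficients double repeatedly. Encoding linear systems in three-way tables by forbidding cells is an idea of De Loera and Onn \cite{DO}. Here we must also keep the number of classes linear in the number of doublings.

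\begin{proof}[Proof of Main Theorem \ref{general}(2)]
The tripod occurs as a face for every tree under consideration, so let $n=3$. Define a set $R$ of ten triples $(\alpha,\beta,\gamma)\in\{0,1,2\}\times\{0,1\}\times\{1,\dots,5\}$ by listing two pairs $(\alpha,\beta)$ for each $\gamma$:
\[
\begin{array}{c|ccccc}
\gamma&1&2&3&4&5\\\hline
\text{first pair}&(0,1)&(1,1)&(0,1)&(0,0)&(0,1)\\
\text{second pair}&(1,0)&(2,0)&(2,0)&(2,0)&(0,0)
\end{array}
\]

Signed permutation matrices act on $\Z_3^3$, and the orbits are given by the Hamming weight. Among the triples of weights in $\{2,3\}\times\{1,2\}\times\{1,2\}$, all but $(3,1,1)$ are flows. Take the product of twenty copies of this $G$-model, one for each triple outside $R$. In the copy belonging to $(\alpha,\beta,\gamma)$, give these three symbols the weights $3,1,1$, and give all other symbols the weight $2$. Each symbol thus becomes a class of the product. Different symbols of one column become different classes, since each occurs in a triple outside $R$. A triple of symbols is a flow exactly when it belongs to $R$.

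Multiply this model by $\Z_{2k+1}$ with the trivial action, where $k\geq1$. We obtain a $G$-model with $4^{20}(2k+1)$ classes. Consider the flows
\[\bigl((x,\alpha),\ (y,\beta),\ (-t,\gamma)\bigr),\qquad 0\leq x,y\leq k,\quad 0\leq t\leq 2k,\]
where $\gamma=5$ for $t=0$, $\gamma=4$ for $t=2k$, $\gamma=3$ for odd $t$, and $\gamma\in\{1,2\}$ otherwise. We have only excluded certain entries from each column, so these flows form a face. On it $t=x+y$, and
\[(2x^2-x)+(2y^2+y)-t^2=(x-y)(x-y-1)\]
is a nonnegative linear function of the vector of the flow. Its zeros form a face $F$, on which $x=\lceil t/2\rceil$ and $y=\lfloor t/2\rfloor$.

The face $F$ has two flows for each permitted $(t,\gamma)$. In a linear relation among their vectors, the third column forces the first of them to have a coefficient $\lambda_{t,\gamma}$ and the second $-\lambda_{t,\gamma}$. Put $\nu_x=\lambda_{2x-1,3}$ for $1\leq x\leq k$. The conditions from the first column are exactly
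\[\lambda_{2x,1}=\lambda_{2x,2}=-\nu_x\quad(0<x<k),\qquad\lambda_{2k,4}=-\nu_k.\]
Those from the second column are exactly
\[\lambda_{0,5}=-\nu_1,\qquad\lambda_{2y,1}+\lambda_{2y,2}=-\nu_{y+1}\quad(0<y<k).\]
So the relations form a line, on which $\nu_{x+1}=2\nu_x$.

The toric ideal of $F$ is therefore nonzero, and it has no nonzero element of degree less than $2^{k-1}$. Hence all invariants of degree less than $2^{k-1}$ vanish on the coordinate subspace of $F$, while the variety does not contain this subspace. Take the largest $k$ with $4^{20}(2k+1)\leq r$.
\end{proof}

\section{Proof of Main Theorem \ref{nested}}\label{proofnested}

Denote the class $H_j\setminus H_{j-1}$ by $j$, and call it \emph{binary} if $|H_j/H_{j-1}|=2$. In an abelian group of order at least three, zero is a sum of $t$ nonzero elements for every $t\geq2$. Passing to $H_j/H_{j-1}$, we obtain the following description.

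\emph{A word with largest entry $j\geq1$ is a flow if and only if $j$ occurs at least twice, and an even number of times when $j$ is binary.}

We shall arrange the entries one level at a time. The positions of a single class form a $0/1$ matrix, so we begin with such matrices.

\subsection{One level}

We regard the rows of a $0/1$ matrix as subsets of $[n]$. Under \emph{rule I}, a row is admissible if its size is not one. Under \emph{rule II}, it is admissible if its size is even.

\begin{df}[Step, cost]
A \emph{step} replaces $q$ rows with $q$ \emph{nonempty} admissible rows. Its \emph{cost} is $q$ plus the norm of the change in the vector of column sums.
\end{df}

\begin{lem}\label{level}
Fix one of the rules. Let $Y,Y'$ be matrices with $k$ admissible rows and with column sums $y,y'$. They can be made equal, up to the order of the rows, by steps of cost at most $4$ applied to either matrix, in such a way that the $i$-th column sums always stay between $y_i$ and $y_i'$. Under rule I, or if $y=y'$, cost $3$ suffices.
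\end{lem}
\begin{proof}
We first move the column sums towards each other until they agree.

Suppose that $y_i<y_i'$ and $y_l>y_l'$ for some $i,l$. Then $y_l>y_i$ or $y_i'>y_l'$. In the first case a row of $Y$ contains $l$ but not $i$, and we replace $l$ with $i$, at cost $3$. The second case is symmetric. So we may assume that $y\leq y'$ coordinatewise and that $P=\{i:y_i<y_i'\}$ is nonempty. We now modify $Y$.

\medskip
\emph{Case 1: rule I.} If a nonempty row misses some $i\in P$, add $i$ to it. Otherwise every nonempty row contains $P$, and there is an empty row. If $|P|\geq2$, put two elements of $P$ into the empty row. If $P=\{i\}$, then $Y$ has exactly $y_i$ nonempty rows, while admissibility of $Y'$ gives
\[\sum_{l\neq i}y_l=\sum_{l\neq i}y_l'\geq y_i'>y_i.\]
So some row has at least three elements. Move one of them, other than $i$, to the empty row, and add $i$ there. Each of these steps costs at most $3$.

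\medskip
\emph{Case 2: rule II.} If a row misses two elements of $P$, add both, at cost $3$. Assume that no row does. The number $\|y'-y\|$ is even. So we can choose $i,l\in P$ that are either distinct, or equal with $y_i'-y_i\geq2$. There are two different rows $u,v$ with $i\notin u$ and $l\notin v$. The sets $o=u\cup\{i\}$ and $o'=v\cup\{l\}$ have odd size and contain $P$.

Suppose that $o\neq o'$, say $m\in o\setminus o'$. Replace $u,v$ with $o\setminus\{m\}$ and $o'\cup\{m\}$. Both sets have even size and contain $P$, and the cost is $4$.

Suppose that $o=o'$. Every admissible row is at odd Hamming distance from $o$. Since $P\subset o$, the sum of these distances is larger for $Y$ than for $Y'$. Hence some row $x$ of $Y$ is at distance at least three from $o$, and it is neither $u$ nor $v$. If $i\notin x$, use $x$ in place of $u$ in the previous paragraph.

If $i\in x$, then $x$ and $u$ differ in at least three columns other than $i$. Swap them on two such columns, including one from $x\setminus u$ if there is one. Both rows stay even, and $x$ keeps $i$. The row $u$ either gains an element or keeps the nonempty set $x\setminus\{i\}$. So this is a step of cost $2$. After it, either some row misses two elements of $P$, or we are in the situation $o\neq o'$.

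\medskip
\emph{Equal column sums.} It remains to treat $y=y'$. We bring the row sizes of each matrix to a standard form. While there is an empty row, fill it if possible with two elements from a row of size at least four, or with two distinct elements taken from two rows of size three, one from each. If no empty row remains, move elements from larger rows to smaller ones until the sizes are as equal as the rule allows. Here we move one element at a time under rule I, and two under rule II. These steps cost at most $3$.

If an empty row remains, then $\|y\|<2k$, and all nonempty rows have size two, except for at most one of size three. Otherwise $\|y\|\geq2k$. In both cases the multiset of row sizes is determined by $k$ and $\|y\|$. By Ryser's theorem \cite{Ry}, two $0/1$ matrices with the same row and column sums are connected by interchanges of submatrices
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\leftrightarrow\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
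These are steps of cost $2$.
\end{proof}

\subsection{All levels}

Let $A,A'$ be compatible tables and let $1\leq j\leq h$. Assume that, for some order of the rows, every class larger than $j$ occupies the same places in both tables. For $j=h$ this is no condition. We achieve the same for the class $j$.

Call a row \emph{upper} if it has an entry larger than $j$, and \emph{lower} otherwise. A \emph{slot} is a place in an upper row whose entry is at most $j$. An upper row remains a flow whatever entries from $\{0,\dots,j\}$ are put into its slots. Let $Y,Y'$ record the positions of $j$ in the lower rows of $A,A'$. Their rows are admissible under rule II if $j$ is binary, and under rule I otherwise.

Let column $i$ have $s_i$ copies of $j$ and $t_i$ slots. The inequalities
\[s_i-t_i\leq y_i\leq s_i\]
hold for the column sums of $Y$ and of $Y'$. So they hold throughout the process of Lemma \ref{level}.

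Each step of this process is realized by a move of degree at most its cost. Indeed, if the step raises $y_i$ by $\rho$, the inequalities provide $\rho$ slots in column $i$ that contain $j$. If it lowers $y_i$ by $\rho$, they provide $\rho$ slots that contain smaller entries. In each column, permute the entries of these slots and of the $q$ lower rows concerned, so that $j$ appears in the lower rows as prescribed. The upper rows remain flows. Each of the $q$ lower rows has largest entry $j$, on an admissible set of columns, so it is a flow as well.

We may thus assume that $Y=Y'$. Transpositions of the entries of two slots in one column are quadratic moves. They bring the remaining copies of $j$ to the same places in both tables.

After treating $j=h,h-1,\dots,1$, the tables are equal. For $j=h$ there are no upper rows, so $y=y'$. Hence all moves have degree at most $4$, and at most $3$ unless some $j<h$ is binary.

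\subsection{Sharpness}

Let $n=3$. If $j<h$ is binary, consider the compatible tables
\[
\begin{bmatrix}0&0&0\\0&j&j\\j&h&h\\j&h&h\end{bmatrix},\qquad
\begin{bmatrix}j&0&j\\j&j&0\\0&h&h\\0&h&h\end{bmatrix}.
\]
In any table compatible with them, the four copies of $h$ lie in two rows. The last two columns of the other two rows can be matched in two ways, and each way determines the first column. So these are the only two tables. They have no common row, so degree four is needed.

If no $j<h$ is binary, then the class $1$ is not binary, because $|H|>2$. The only tables with all columns equal to $\{0,1,1\}$ are $\{000,111,111\}$ and $\{011,101,110\}$. So degree three is needed. By Proposition \ref{claw}, Main Theorem \ref{nested} follows. \qed

\section{Open problems}\label{open}

The logarithm in our exponent enters through Proposition \ref{minors}, where each of $O(r)$ matrices of rank one may contribute a power of $n$.

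\begin{question}
Is there an absolute constant $C$ such that $\phi(\OO,n)\leq 2^{Cr}$ for all $n$ and all $G$-models with $r$ classes?
\end{question}

By Theorem \ref{stable} and the arguments of Section \ref{degree}, it would suffice to prove Proposition \ref{minors} with $\Delta=2^{O(r)}$ for $n\leq1152r^{10}$.

For nested models the degree is already attained on the tripod. In general we have only the threshold of Theorem \ref{stable}, whose exponent we did not optimize.

\begin{question}
What is the least $n_0(r)$ such that $\phi(\OO,n)$ is constant for $n\geq n_0(r)$, for every model with $r$ classes? Is it bounded independently of $r$?
\end{question}

\end{document}
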